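\documentclass[11pt,paper=a4,oneside]{scrartcl}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\setlist[enumerate,1]{label=(\alph*)}

\title{The limits of quadratic shift-invariant permutations}
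\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonlinear layer $\chi$ of SHA-3 is shift-invariant, local and quadratic. It is a permutation only in odd dimensions and only over $\F_2$. It has been open whether some other quadratic local rule avoids these restrictions.

We prove that a quadratic rule on $k$ consecutive variables over a finite field of characteristic $p$ is never a permutation in a dimension divisible by a power $p^e\geq 2k-2$. For $p=2$ this bound is optimal. It follows that there is no reversible quadratic cellular automaton over any finite field. In particular, there is no proper lifting of degree two, which answers a question of Haugland and Omland.

In odd characteristic we exclude all large dimensions: if $q>k$ is odd, then no such rule gives a permutation of $\F_q^n$ for any $n\geq 3k-3$. This proves a conjecture of Grassi, Onofri, Pedicini and Sozzi for all primes $p>k$. The bound is of the right order, since permutations exist for $n=2k-2$.
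\end{abstract}

\tableofcontents

\section{Introduction}

Many symmetric primitives obtain their nonlinearity from a function $\F_q^n\to\F_q^n$ that applies the same rule at every position of a cyclic array. Such a function has the form
\begin{equation*}
    F(x)_l = f(x_l,x_{l+1},\ldots,x_{l+k-1}), \qquad l\in\Z/n\Z,
\end{equation*}
for a local rule $f$. A designer wants $F$ to be invertible, $k$ to be small and the degree of $f$ to be low. Degree two is the most attractive choice, both for masked implementations over $\F_2$ and for multi-party computation and zero-knowledge proofs over large prime fields.

The standard example is Daemen's function $\chi$ \cite{daemen}, with the rule
\begin{equation*}
    f = x_0+(1+x_1)x_2 .
\end{equation*}
It has two limitations. Over $\F_2$ it is a permutation only for odd $n$ \cite{daemen}. Over any other finite field it is not a permutation for any $n>1$ \cite{graner}. Considerable effort has gone into removing the first limitation. Kriepke and Kyureghyan \cite{kk1,kk2} related the iterates of $\chi$ to a polynomial ring and found relatives of $\chi$ that are invertible for even $n$. Kriepke \cite{kriepke} extended this to all quasi-conserved landscapes, see also \cite{lyu}. Some of the resulting functions are invertible for every $n$. However, the only quadratic members of these families are variants of $\chi$ itself. The construction in \cite{chilow} keeps degree two for even $n$, but gives up shift-invariance.

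This leads to the question of whether the two limitations belong to $\chi$ or to degree two. It has been posed in two forms.

Over $\F_2$, a rule that gives a permutation for every $n\geq k$ is called a proper lifting. These are exactly the rules of reversible cellular automata. Haugland and Omland \cite{ho} asked whether a proper lifting of degree two exists and, more generally, for the least degree possible at each diameter. They verified by computer that no quadratic example exists for $k\leq 7$. Fu \cite{fu} gave a computer-assisted proof that for $k=5$ every quadratic rule fails for all $n\geq 8$ divisible by $4$. Feng, Wang, Yu and Zhang \cite{feng} classified the permutations with a rule of the shape $x_u+x_v(x_w+a)$. There are none when $n$ is a power of two.

Over $\F_p$ with $p$ odd, Grassi, Onofri, Pedicini and Sozzi \cite{gops} showed that no quadratic rule is invertible for $k=2$, $n\geq 3$ or for $k=3$, $n\geq 5$. They conjectured that for every $k$ there is a number $n_{\max}(k)$ such that no quadratic rule on $k$ variables is invertible for any $n\geq n_{\max}(k)$. We know of no result covering all rules for any $k\geq 4$. Homogeneous quadratic rules are excluded by the symmetry $x\mapsto -x$, see \cite{bdmm}, so the difficulty lies in the linear terms.

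In this paper we treat all $k$ at once. Theorem~\ref{thm:A} shows that, over every finite field, a quadratic rule fails in all dimensions divisible by a power $p^e\geq 2k-2$ of the characteristic. So there is no proper lifting of degree two. Theorem~\ref{thm:B} shows that for odd $q>k$ a quadratic rule fails in every dimension $n\geq 3k-3$. For each $k$ this proves the conjecture of \cite{gops} for all but finitely many primes, including the large primes for which it was posed. We do not settle the conjecture for the primes $p\leq k$. For these we obtain Theorem~\ref{thm:A} and a result on rules of small rank, Theorem~\ref{thm:B_precise}.

Both proofs exhibit a component $b\cdot F$ that is not balanced. For Theorem~\ref{thm:A} we choose $b$ so that the quadratic part of $b\cdot F$ is itself invariant under the shift. For $q=2$ and $b=(1,\ldots,1)$, this leads to the quadratic rotation symmetric functions, whose balancedness was studied by Chirvasitu and Cusick \cite{cc1,cc2}. That component can be affine, and our choice of $b$ handles this case. For Theorem~\ref{thm:B} we take $b$ generic in a suitable cyclic code. A classical lemma of Flanders and Atkinson \cite{flanders,atkinson} on matrices of bounded rank then gives an upper bound on a certain rank, and shift-invariance gives a larger lower bound.

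The paper is organized as follows. Section~\ref{sec:prelim} fixes notation, gives the criterion for non-invertibility and states the main results. Section~\ref{sec:ppower} proves Theorem~\ref{thm:A} and applies it to cellular automata. There we also use the landscapes of \cite{daemen,kriepke} to determine the least degree of a proper lifting for most diameters. Section~\ref{sec:odd} proves Theorem~\ref{thm:B} and ends with open problems.

\section{Preliminaries on quadratic shift-invariant functions}\label{sec:prelim}

Throughout, $q$ is a power of a prime $p$. Coordinates of vectors of length $n$ are indexed modulo $n$. The standard basis is $e_0,\ldots,e_{n-1}$, and $\one$ is the all-one vector. We write $x\cdot y=\sum_l x_ly_l$ for the standard bilinear form and $x\odot y$ for the coordinatewise product. The shift $S$ is given by $(Sx)_l=x_{l+1}$, so $S^T=S^{-1}$.

\subsection{Local rules}

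\begin{definition}\label{def:rule}
    A \emph{quadratic rule of width $k$} over $\F_q$ is a polynomial
    \begin{equation*}
        f=\sum_{0\leq i\leq j<k} c_{ij}x_ix_j+\sum_{0\leq i<k}\ell_i x_i+c
    \end{equation*}
    with coefficients in $\F_q$ and at least one $c_{ij}\neq 0$. If $p=2$, we require that $c_{ij}\neq 0$ for some $i<j$.

    For $n\in\N$ the rule induces the function $F\colon\F_q^n\to\F_q^n$ with $F(x)_l=f(x_l,\ldots,x_{l+k-1})$. The same formula defines a cellular automaton on $\F_q^\Z$. We write $\inv(f)$ for the set of all $n$ for which $F$ is a permutation of $\F_q^n$.
\end{definition}

The extra condition for $p=2$ is needed because squaring is additive. Over $\F_2$ the definition describes exactly the rules of algebraic degree two. We do not assume that $f$ depends on $x_0$ and $x_{k-1}$. If it does, then $k$ is called the \emph{diameter} of $f$. The constant $c$ has no effect on invertibility, so we assume $c=0$ from now on.

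\begin{lemma}[{cf.\ \cite[Proposition 6.1]{daemen}}]\label{lem:divisors}
    If $n\in\inv(f)$ and $d\mid n$, then $d\in\inv(f)$. If the cellular automaton of $f$ is injective, then $\inv(f)=\N$.
\end{lemma}

\begin{proof}
    Identify $\F_q^d$ with the $d$-periodic elements of $\F_q^n$, or of $\F_q^\Z$. The restriction of an injective map is injective, and $\F_q^d$ is finite.
\end{proof}

\subsection{Components}

Write $F=Q+L$, where $Q$ collects the terms of degree two and $L=\sum_i \ell_iS^i$. The map
\begin{equation*}
    B(a,x)=Q(x+a)-Q(x)-Q(a)
\end{equation*}
is symmetric and bilinear, and it satisfies $B(Sa,Sx)=SB(a,x)$. For a vector $b$, let $M_b$ be the symmetric $n\times n$ matrix with
\begin{equation}\label{eq:Mb}
    x\cdot M_ba=b\cdot B(a,x) \qquad\text{for all } a,x.
\end{equation}
It depends linearly on $b$. We call $M_b$ the \emph{polar matrix} of the component $b\cdot F$.

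The following criterion is the standard evaluation of a quadratic character sum.

\begin{lemma}\label{lem:criterion}
    Let $b\in\F_q^n$ be nonzero, and suppose that $b\cdot F(a)=0$ for all $a\in\F_q^n$ with $M_ba=0$. Then $F$ is not a permutation of $\F_q^n$.
\end{lemma}

\begin{proof}
    Let $\psi$ be a nontrivial additive character of $\F_q$ and put $W=\sum_x\psi(b\cdot F(x))$. If $F$ is a permutation, then $W=\sum_y\psi(b\cdot y)=0$. On the other hand, $F(x+a)-F(x)=F(a)+B(a,x)$, so
    \begin{equation*}
        |W|^2=\sum_a\psi(b\cdot F(a))\sum_x\psi(x\cdot M_ba)=q^n\sum_{a\in\ker M_b}\psi(b\cdot F(a))=q^n\,|\ker M_b|>0. \qedhere
    \end{equation*}
\end{proof}

\subsection{The main results}

\begin{theorem}\label{thm:A}
    Let $f$ be a quadratic rule of width $k$ over a finite field of characteristic $p$. If $n$ is divisible by a power of $p$ that is at least $2k-2$, then $n\notin\inv(f)$.
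\end{theorem}

\begin{theorem}\label{thm:B}
    Let $f$ be a quadratic rule of width $k$ over $\F_q$, where $q>k$ is odd. If $n\geq 3k-3$, then $n\notin\inv(f)$.
\end{theorem}

Some lower bound on $n$ is needed in both theorems. The following rules are of Lai--Massey type. Similar ones appear in \cite{gops}.

\begin{example}\label{ex:sharp}
    Let $n=2h$.
    \begin{enumerate}
        \item Let $p=2$, $h\geq 2$ and $f=x_0+(x_0+x_h)(x_1+x_{h+1})$. Put $z=x+S^hx$. Then $F(x)=x+z\odot Sz$ and $S^hz=z$. Hence $F(x)+S^hF(x)=z$, so $F(x)$ determines $z$ and then $x$. This is a permutation with $k=h+2$, that is, $n=2k-4$.
        \item Let $p$ be odd, $h\geq 1$ and $f=x_0+(x_0-x_h)^2$. Put $z=x-S^hx$. Then $F(x)=x+z\odot z$ and $S^hz=-z$. Hence $F(x)-S^hF(x)=z$, and again $F$ is a permutation. Here $k=h+1$, that is, $n=2k-2$.
    \end{enumerate}
\end{example}

\section{Dimensions divisible by a power of the characteristic}\label{sec:ppower}

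In this section we prove Theorem~\ref{thm:A}. By Lemma~\ref{lem:divisors} it suffices to treat the case that $n$ itself is a power of $p$. We assume this until the end of the proof.

\subsection{The invariant subspaces}

Put $\Delta=S-1$ and $E_j=\ker\Delta^j\subseteq\F_q^n$ for $0\leq j\leq n$. Each $E_j$ is mapped into itself by $S$ and $S^{-1}$.

\begin{lemma}\label{lem:flag}
    \begin{enumerate}
        \item We have $\dim E_j=j$ and $E_j^\perp=E_{n-j}$. The space $E_1$ consists of the constant vectors, and $\Delta E_{j+1}=E_j$ for $j<n$.
        \item Let $P\in\F_q[t]$ be nonzero and vanish to order $v$ at $t=1$. Then each of $P(S)$ and $P(S^{-1})$ has the form $U\Delta^v$, where $U$ is an invertible polynomial in $S$.
        \item Let $p=2$ and $n\geq 2$. Then $E_{n/2}=\ker(S^{n/2}-1)$, and each $E_j$ is closed under taking coordinatewise square roots.
    \end{enumerate}
\end{lemma}

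\begin{proof}
    Since $t^n-1=(t-1)^n$, the space $\F_q^n$ is isomorphic to $\F_q[t]/((t-1)^n)$, with $S$ acting as $t$. So $\Delta$ is nilpotent with a single Jordan block, and $\im\Delta^j=E_{n-j}$. Moreover, $\Delta^T=S^{-1}-1=-S^{-1}\Delta$, which gives $E_j^\perp=\im(\Delta^T)^j=E_{n-j}$. This proves (a).

    A polynomial that does not vanish at $1$ is a unit modulo $(t-1)^n$. Together with $S^{-1}-1=-S^{-1}\Delta$, this proves (b).

    For (c), note that $\Delta^{n/2}=S^{n/2}-1$. Coordinatewise squaring is an additive bijection that commutes with $\Delta$, so it maps $E_j$ onto itself.
\end{proof}

The next lemma concerns quadratic forms that are invariant under $S$. For $q=2$, results of this kind are proved in \cite{cc1,cc2}.

\begin{lemma}\label{lem:circulant}
    Let $0\leq 2D<n$ and $\gamma_0,\ldots,\gamma_D\in\F_q$ with $\gamma_D\neq0$. If $p=2$, assume that $\gamma_0=0$. Put
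    \begin{equation*}
        \Gamma(x)=\sum_{d=0}^D\gamma_d\sum_{u}x_ux_{u+d},
    \end{equation*}
    and let $M$ be its polar matrix, so that $\Gamma(x+a)-\Gamma(x)-\Gamma(a)=x\cdot Ma$. Then $\ker M\subseteq E_{2D}$, and $\Gamma$ vanishes on $\ker M$.
\end{lemma}

\begin{proof}
    We have $M=\sum_d\gamma_d(S^d+S^{-d})=S^{-D}m(S)$ for a polynomial $m$ of degree $2D$. Its leading coefficient is $\gamma_D$ if $D\geq 1$. It is $2\gamma_0$ if $D=0$, which only happens for odd $p$. So $m\neq 0$. Let $\mu\leq 2D$ be its order of vanishing at $1$. By Lemma~\ref{lem:flag}(b) we have $M=U\Delta^\mu$ with $U$ an invertible polynomial in $S$. Hence $\ker M=E_\mu\subseteq E_{2D}$.

    Let $a\in\ker M$. If $p$ is odd, then $\Gamma(a)=\frac12\, a\cdot Ma=0$.

    Now let $p=2$. Then $D\geq1$ and $n$ is even, so $\mu\leq n-2$. By Lemma~\ref{lem:flag}(a) we can write $a=Sy+y$ with $y\in E_{\mu+1}$. Since $\Gamma(Sy)=\Gamma(y)$,
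    \begin{equation*}
        \Gamma(a)=\Gamma(Sy)+\Gamma(y)+Sy\cdot My=Sy\cdot My .
    \end{equation*}
    Here $My=U\Delta^\mu y\in E_1$ and $Sy\in E_{\mu+1}\subseteq E_{n-1}=E_1^\perp$. Therefore $\Gamma(a)=0$.
\end{proof}

\subsection{An unbalanced component}

We sort the monomials of $f$ by the distance between their two variables. For $0\leq d<k$ put
\begin{equation*}
    P_d(t)=\sum_{i=0}^{k-1-d}c_{i,i+d}\,t^i .
\end{equation*}
Substituting $u=l+i$ in $\sum_l b_l\,c_{i,i+d}\,x_{l+i}x_{l+i+d}$ gives
\begin{equation}\label{eq:component}
    b\cdot F(x)=\sum_{d=0}^{k-1}\sum_u\beta^{(d)}_u x_ux_{u+d}+\lambda\cdot x,
    \qquad \beta^{(d)}=P_d(S^{-1})b,\quad \lambda=L^Tb .
\end{equation}
We will choose $b$ so that the relevant vectors $\beta^{(d)}$ are constant and not all zero.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
    Let $n\geq 2k-2$ be a power of $p$. If $p$ is odd, then $n\geq 2k-1$. Define
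    \begin{equation*}
        \mD=\begin{cases}
            \{d: 0\leq d<k,\ P_d\neq0\}, & p\text{ odd},\\
            \{d: 1\leq d<k,\ 2d<n,\ P_d\neq0\}, & p=2 .
        \end{cases}
    \end{equation*}
    In both cases $2d<n$ for all $d\in\mD$.

    Suppose first that $\mD$ is empty. By Definition~\ref{def:rule} this forces $p=2$ and $n=2h$ with $h=k-1$, and the only product of two distinct variables in $f$ is $c_{0h}x_0x_h$ with $c_{0h}\neq0$. Take $b=e_0+\cdots+e_{h-1}$. Then $b\cdot F(x)$ is the sum of $c_{0h}\sum_{u=0}^{h-1}x_ux_{u+h}$ and an additive function. So $\ker M_b=0$, and Lemma~\ref{lem:criterion} applies.

    Now suppose that $\mD$ is not empty. Let $s$ be the least order of vanishing at $t=1$ among the $P_d$ with $d\in\mD$. Let $D$ be the largest $d\in\mD$ for which $P_d$ vanishes to order exactly $s$. Then
    \begin{equation}\label{eq:s}
        s\leq\deg P_D\leq k-1-D .
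    \end{equation}
    We also have $k+D\leq n$. Indeed, either $n\geq 2k-1$ and $D\leq k-1$, or $n=2k-2$ and $D\leq k-2$. Together with \eqref{eq:s} this gives
    \begin{equation}\label{eq:s2}
        s+1\leq n-2D .
    \end{equation}

    Choose $b\in E_{s+1}\setminus E_s$. Then $\Delta^sb$ is a nonzero constant vector and $\Delta^{s+1}b=0$. By Lemma~\ref{lem:flag}(b), for $d\in\mD$ we have $\beta^{(d)}=\gamma_d\one$ with $\gamma_d\in\F_q$, and $\gamma_d\neq0$ if and only if $P_d$ vanishes to order exactly $s$. So the terms of \eqref{eq:component} with $d\in\mD$ add up to a form $\Gamma$ as in Lemma~\ref{lem:circulant}, with largest index $D$.

    For odd $p$ there are no other quadratic terms. For $p=2$ there may be two more.
    \begin{itemize}
        \item The term $d=0$ equals $\sum_u\beta^{(0)}_ux_u^2=(\lambda'\cdot x)^2$, where $\lambda'$ is the coordinatewise square root of $\beta^{(0)}\in E_{s+1}$. By Lemma~\ref{lem:flag}(c), $\lambda'\in E_{s+1}$.
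        \item If $n=2h$ with $h=k-1$, then the term $d=h$ equals $c_{0h}\sum_ub_ux_ux_{u+h}$. Since $D\geq1$, \eqref{eq:s} gives $s+1\leq h$. So $S^hb=b$ by Lemma~\ref{lem:flag}(c), and the summands for $u$ and $u+h$ cancel.
    \end{itemize}
    Setting $\lambda'=0$ for odd $p$, we obtain in all cases
    \begin{equation*}
        b\cdot F(x)=\Gamma(x)+(\lambda'\cdot x)^2+\lambda\cdot x, \qquad \lambda,\lambda'\in E_{s+1}.
    \end{equation*}
    The last two terms are additive, so $M_b$ is the polar matrix of $\Gamma$.

    Let $a\in\ker M_b$. By Lemma~\ref{lem:circulant} we have $\Gamma(a)=0$ and $a\in E_{2D}$. By \eqref{eq:s2} we have $\lambda,\lambda'\in E_{n-2D}=E_{2D}^\perp$. Hence $b\cdot F(a)=0$. By Lemma~\ref{lem:criterion}, $F$ is not a permutation.
\end{proof}

\begin{remark}
    For $q=2$ and $k=5$, Theorem~\ref{thm:A} excludes all multiples of $8$. The result of Fu \cite{fu} for this width also excludes $n=12,20,28,\ldots$, which Theorem~\ref{thm:A} does not cover.
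\end{remark}

In characteristic two the bound in Theorem~\ref{thm:A} cannot be improved.

\begin{corollary}\label{cor:diameter}
    Let $q$ be even and let $n\geq4$ be a power of two. The least width of a quadratic rule that induces a permutation of $\F_q^n$ is exactly $n/2+2$.
\end{corollary}

\begin{proof}
    Theorem~\ref{thm:A} excludes $k\leq n/2+1$, and Example~\ref{ex:sharp}(a) has $k=n/2+2$.
\end{proof}

For instance, a quadratic shift-invariant permutation of $64$-bit words needs a rule that spans at least $34$ positions.

\subsection{Cellular automata}

A cellular automaton on $\F_q^{\Z^m}$ is given by a finite set $V\subset\Z^m$ and a polynomial $f$ in variables $x_v$, $v\in V$. It maps $x$ to the configuration $w\mapsto f((x_{w+v})_{v\in V})$. We call it quadratic if $f$ has degree two and, for $p=2$, contains a product of two distinct variables.

\begin{corollary}\label{cor:no_reversible}
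    For every finite field $\F_q$ and every $m\geq1$, no quadratic cellular automaton on $\F_q^{\Z^m}$ is injective. In particular, there is no proper lifting of algebraic degree two.
\end{corollary}

\begin{proof}
    For $m=1$, and for proper liftings, this follows from Theorem~\ref{thm:A} and Lemma~\ref{lem:divisors}.

    For general $m$, the surjective homomorphism $\pi(v)=v_1+Tv_2+\cdots+T^{m-1}v_m$ from $\Z^m$ to $\Z$ is injective on $V$ if the integer $T$ is large. The automaton maps configurations of the form $x\circ\pi$, with $x\in\F_q^\Z$, to configurations of the same form. On them it acts as the one-dimensional automaton whose rule is obtained from $f$ by renaming $x_v$ as $x_{\pi(v)}$. Up to a shift this is a quadratic rule, so the automaton is not injective.
\end{proof}

The corollary depends on the rule being a single quadratic polynomial over the alphabet. On the alphabet $\F_2^2$, the Feistel automaton $(x,y)\mapsto(x,\,y+x\odot Sx)$ is reversible and has degree two over $\F_2$.

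Let $\delta(k)$ be the least algebraic degree of a proper lifting over $\F_2$ of diameter exactly $k$. Haugland and Omland \cite{ho} asked for this function. Corollary~\ref{cor:no_reversible} supplies the lower bound, and known landscapes supply the upper bounds.

\begin{corollary}
    Let $k\geq4$. If $k-1$ is not a power of two, then $\delta(k)=3$. Otherwise $\delta(k)\in\{3,4\}$.
\end{corollary}

\begin{proof}
    An affine proper lifting has diameter $1$ \cite{ho}, so $\delta(k)\geq3$ by Corollary~\ref{cor:no_reversible}. For every $r\geq1$, the cubic rule
    \begin{equation*}
        x_0+(1+x_{-r})\,x_1\,(1+x_{r+1})
    \end{equation*}
    of diameter $2r+2$ defines a reversible automaton, see \cite[Table A.1]{daemen} and \cite[Section 6.3]{kriepke}. The same holds for the quartic rule $x_0+x_{-1}(1+x_1)(1+x_2)x_3$ of diameter $5$ \cite{ho}.

    Replacing each $x_i$ by $x_{vi}$ gives $v$ interleaved copies of the same automaton, so it preserves reversibility and degree. We obtain cubic proper liftings of every diameter $(2r+1)v+1$ and quartic ones of every diameter $4v+1$.
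\end{proof}

The list of proper liftings of diameter $5$ in \cite{ho} shows that $\delta(5)=4$.

\begin{problem}
    Is there a cubic proper lifting of diameter $2^j+1$ for some $j\geq3$?
\end{problem}

\section{All large dimensions in odd characteristic}\label{sec:odd}

In this section $q$ is odd and $n\geq k$. We do not assume anything about the prime factors of $n$. Let $\K$ be the algebraic closure of $\F_q$. We regard $S$, $L$, $B$ and $M_b$ as defined over $\K$.

Our aim is to find a component whose polar matrix has the smallest possible kernel. We first describe this kernel, then show that it is attained over $\K$, and finally descend to $\F_q$.

\subsection{Linear structures}

Let $H=(h_{ij})_{0\leq i,j<k}$ be the Hessian matrix of $f$, so the quadratic part of $f$ is $\frac12\sum_{i,j}h_{ij}x_ix_j$. Then $H\neq0$. We put $r=\rank H$ and
\begin{equation*}
    \Lambda_j(t)=\sum_{i=0}^{k-1}h_{ij}t^i, \qquad 0\leq j<k .
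\end{equation*}
For $a\in\K^n$ let $X_a$ be the matrix of the linear map $x\mapsto B(a,x)$. Explicitly,
\begin{equation}\label{eq:Xa}
    (X_ax)_l=\sum_{j=0}^{k-1}(\Lambda_j(S)a)_l\;x_{l+j}.
\end{equation}
By \eqref{eq:Mb},
\begin{equation}\label{eq:swap}
    M_ba=X_a^Tb \qquad\text{for all } a,b\in\K^n .
\end{equation}

\begin{definition}
    We define
    \begin{equation*}
        K=\bigcap_{j=0}^{k-1}\ker\Lambda_j(S)\subseteq\K^n,\qquad \kappa=\dim K,\qquad Y=K^\perp .
    \end{equation*}
\end{definition}

By \eqref{eq:Xa}, $K$ consists of the $a$ with $X_a=0$. These are the linear structures of $F$, the directions in which its derivative is constant. Both $K$ and $Y$ are invariant under $S$. By \eqref{eq:swap}, $K\subseteq\ker M_b$ for every $b$.

\begin{lemma}\label{lem:basis}
    We have $\kappa\leq k-1$. The space $Y$ has a basis $y_0,\ldots,y_{n-\kappa-1}$ of vectors in $\F_q^n$ such that
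    \begin{equation*}
        \rank M_{y_l}\leq\min\{k,(\kappa+1)r\}\qquad\text{for all } l .
    \end{equation*}
\end{lemma}

\begin{proof}
    Let $A=\sum_iA_it^i\in\F_q[t]$ be the monic greatest common divisor of $t^n-1$ and $\Lambda_0,\ldots,\Lambda_{k-1}$. Since $\K^n\cong\K[t]/(t^n-1)$ with $S$ acting as $t$, we have $K=\ker A(S)$ and $\kappa=\deg A$. Some $\Lambda_j$ is nonzero, so $\kappa\leq k-1$.

    Put $y_l=\sum_{i=0}^{\kappa}A_ie_{l+i}$ for $0\leq l<n-\kappa$. Then $y_l\cdot x=(A(S)x)_l$, so $y_l\in Y$. The last nonzero coordinate of $y_l$ is at position $l+\kappa$. So these $n-\kappa$ vectors are linearly independent, and they form a basis of $Y$.

    Each $M_{e_l}$ has rank $r$, which gives $\rank M_{y_l}\leq(\kappa+1)r$. For the other bound, note that the bilinear form with matrix $M_{y_l}$ involves only the coordinates $l,\ldots,l+\kappa+k-1$. Thus it is a form on a space of dimension at most $\kappa+k$, and its radical contains the projection of $K$ to these coordinates. An element of $K$ satisfies the recurrence $A(S)x=0$, so it is determined by $\kappa$ consecutive coordinates. The projection of $K$ therefore has dimension $\kappa$, and $\rank M_{y_l}\leq k$.
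\end{proof}

\subsection{The generic component}

The first lemma is a form of the Flanders--Atkinson lemma \cite{flanders,atkinson} for symmetric matrices. We include the proof.

\begin{lemma}\label{lem:flanders}
    Let $\mM$ be a linear space of symmetric $n\times n$ matrices over $\K$, and let $M\in\mM$ have the largest rank $\rho$ occurring in $\mM$. If $Ma=0$, then
    \begin{equation*}
        \dim\{Na:N\in\mM\}\leq\rho/2 .
    \end{equation*}
\end{lemma}

\begin{proof}
    After a congruence transformation we may assume that
    \begin{equation*}
        M=\begin{pmatrix}I_\rho&0\\0&0\end{pmatrix},\qquad a=\begin{pmatrix}0\\a'\end{pmatrix}.
        \qquad\text{Write}\quad N=\begin{pmatrix}N_1&N_2\\N_2^T&N_3\end{pmatrix}\in\mM .
    \end{equation*}
    For all but finitely many $\varepsilon\in\K$, the block $I_\rho+\varepsilon N_1$ of $M+\varepsilon N$ is invertible. Since $\rank(M+\varepsilon N)\leq\rho$, the Schur complement of this block vanishes:
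    \begin{equation*}
        \varepsilon N_3-\varepsilon^2N_2^T(I_\rho+\varepsilon N_1)^{-1}N_2=0 .
    \end{equation*}
    This is then an identity of rational functions in $\varepsilon$. The coefficients of $\varepsilon$ and $\varepsilon^2$ in its expansion at $0$ give $N_3=0$ and $N_2^TN_2=0$.

    Hence $Na=(w,0)$, where $w=N_2a'$ satisfies $w\cdot w=0$. As $N$ varies, the vectors $w$ form a subspace $W\subseteq\K^\rho$. Since the characteristic is odd, polarizing $w\cdot w=0$ gives $W\subseteq W^\perp$. So $\dim W\leq\rho/2$.
\end{proof}

The next lemma is the main step. For a single vector $a$, the matrix $X_a$ can have very small rank. We use shift-invariance to show that this cannot happen for a generic kernel vector.

\begin{lemma}\label{lem:generic}
    If $n\geq2k-2+\kappa$, then there is a vector $b\in Y$ with $\rank M_b=n-\kappa$.
\end{lemma}

\begin{proof}
    Let $\rho$ be the largest rank of $M_b$ for $b\in Y$, and suppose that $\rho\leq n-\kappa-1$. The set $Y^\circ$ of all $b\in Y$ with $\rank M_b=\rho$ is a nonempty Zariski open subset of $Y$. Consider
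    \begin{equation*}
        \mN=\{(b,a)\in Y^\circ\times\K^n: M_ba=0\}.
    \end{equation*}
    Since the rank is constant on $Y^\circ$, this is a vector bundle over the irreducible variety $Y^\circ$. In particular, $\mN$ is irreducible. Moreover, $M_{Sb}=SM_bS^{-1}$ and $SY=Y$, so $\mN$ is mapped onto itself by $(b,a)\mapsto(Sb,Sa)$.

    By assumption, $\ker M_b$ is strictly larger than $K$. So there is an index $j$ for which $\Lambda_j(S)a$ does not vanish identically on $\mN$. Take the largest such $j$. The $n$ functions
    \begin{equation*}
        (b,a)\mapsto(\Lambda_j(S)a)_l,\qquad l\in\Z/n\Z,
    \end{equation*}
    are permuted cyclically by the shift. Hence none of them vanishes identically on $\mN$. As $\mN$ is irreducible, their product does not vanish identically either. Fix a point $(b,a)\in\mN$ at which all of them are nonzero. By the choice of $j$ we also have $\Lambda_{j'}(S)a=0$ for $j'>j$.

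    Consider the rows $l=0,\ldots,n-k$ of $X_a$. By \eqref{eq:Xa}, row $l$ is supported in the columns $l,\ldots,l+k-1\leq n-1$, and its last nonzero entry is in column $l+j$. These rows are therefore linearly independent, and
    \begin{equation*}
        \rank X_a\geq n-k+1 .
    \end{equation*}
    Since $Y$ has codimension $\kappa$, \eqref{eq:swap} gives
    \begin{equation*}
        \dim\{M_ya:y\in Y\}=\dim X_a^TY\geq n-k+1-\kappa .
    \end{equation*}
    Now apply Lemma~\ref{lem:flanders} to the space $\{M_y:y\in Y\}$, the matrix $M_b$ and the vector $a$. We obtain
    \begin{equation*}
        2(n-k+1-\kappa)\leq\rho\leq n-\kappa-1 .
    \end{equation*}
    This says that $n\leq2k-3+\kappa$, a contradiction.
\end{proof}

\begin{remark}
    The lemma is false in characteristic two. There $M_b$ is alternating, so it is singular for every odd $n$, even if $K=0$. This is what leaves room for $\chi$.
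\end{remark}

\subsection{Descent to the finite field}

We can now prove a more precise version of Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:B_precise}
    Let $f$ be a quadratic rule of width $k$ over $\F_q$ with $q$ odd, and let $r$ be the rank of its Hessian. Let $n\geq k$, and let $\kappa$ be the dimension of the space of linear structures in dimension $n$. If
    \begin{equation*}
        n\geq2k-2+\kappa\qquad\text{and}\qquad q>\min\{k,(\kappa+1)r\},
    \end{equation*}
    then $F$ is not a permutation of $\F_q^n$.
\end{theorem}

\begin{proof}
    Take the basis $y_l$ from Lemma~\ref{lem:basis}, and consider the matrix $\sum_lz_lM_{y_l}$ with indeterminates $z_l$. By Lemma~\ref{lem:generic}, one of its minors of size $n-\kappa$ is a nonzero polynomial $G\in\F_q[z_0,\ldots,z_{n-\kappa-1}]$. The degree of $G$ in $z_l$ is at most $\rank M_{y_l}$, which is less than $q$ by Lemma~\ref{lem:basis}. A nonzero polynomial of degree less than $q$ in each variable does not vanish on all of $\F_q^{n-\kappa}$.

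    So there is a vector $b\in Y\cap\F_q^n$ with $\rank M_b\geq n-\kappa$. It is nonzero because $n>\kappa$. Since $K\subseteq\ker M_b$, we have $\ker M_b=K$.

    Let $a\in K$. Then $La\in K$, because $K$ is invariant under $S$. As $b\in K^\perp$,
    \begin{equation*}
        b\cdot F(a)=\tfrac12\,a\cdot M_ba+b\cdot La=0 .
    \end{equation*}
    By Lemma~\ref{lem:criterion}, $F$ is not a permutation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
    Every $n\in\N$ with $n\geq3k-3$ satisfies $n\geq k$. Since $\kappa\leq k-1$, it also satisfies $n\geq2k-2+\kappa$. Apply Theorem~\ref{thm:B_precise}.
\end{proof}

Let $n_{\max}^*(k)$ be the least $N$ such that, for all odd $q>k$ and all $n\geq N$, no quadratic rule of width $k$ induces a permutation of $\F_q^n$. Theorem~\ref{thm:B} and Example~\ref{ex:sharp}(b) give the following.

\begin{corollary}\label{cor:nmax}
    For all $k\geq2$ we have $2k-1\leq n_{\max}^*(k)\leq3k-3$.
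\end{corollary}

Theorem~\ref{thm:B_precise} also applies to small fields when the rule uses few multiplications.

\begin{corollary}\label{cor:products}
    Let $f$ be a quadratic rule of width $k\geq2$ over $\F_q$ with $q$ odd. Suppose that $f$ is the sum of an affine function and $m$ products of two linear forms, and that $\Lambda_0,\ldots,\Lambda_{k-1}$ have no common nonzero root in $\K$. If $q>2m$, then $n\notin\inv(f)$ for all $n\geq2k-2$.
\end{corollary}

\begin{proof}
    Here $r\leq2m$, and $\kappa=0$ for every $n$.
\end{proof}

For $m=1$ this holds over every field of odd order. For $\chi$ it recovers the case of odd $q$ and $n\geq4$ of the result in \cite{graner}.

The values for $k=2,3$ in \cite{gops} agree with the lower bound in Corollary~\ref{cor:nmax}. Theorem~\ref{thm:B_precise} reaches this bound whenever $\kappa\leq1$. The next example shows that Lemma~\ref{lem:generic} cannot reach it in general.

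\begin{example}
    Let $q\equiv1\pmod3$, let $\omega\in\F_q$ have order $3$, and let $n=3h$. Put $A=(t-1)(t^h-\omega^2)$, and take a rule with $Q(x)=A(S)x\odot A(S)x$. Then $k=h+2$, $\kappa=h+1$ and $n=3k-6$.

    The space $W=\ker(S^h-\omega)$ has dimension $h$ and meets $K=\ker A(S)$ trivially. Moreover, $B(W,W)\subseteq\ker(S^h-\omega^2)\subseteq K$. So for every $b\in Y$, the image of $W$ is totally isotropic for $M_b$ in the space $\K^n/K$ of dimension $2h-1$. Hence $\rank M_b<n-\kappa$ for all $b\in Y$.
\end{example}

\begin{problem}
    Is $n_{\max}^*(k)=2k-1$ for all $k\geq2$?
\end{problem}

The hypothesis on the size of $q$ enters only in the descent step. Without it we still have the polynomial $G$, but we cannot rule out that it vanishes at all $\F_q$-rational points.

\begin{problem}
    Let $q>2$ be even, or let $q\leq k$ be odd. Is $\inv(f)$ finite for every quadratic rule $f$ of width $k$ over $\F_q$?
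\end{problem}

For $q=2$ the set $\inv(f)$ can be infinite. The examples known to us all come from $\chi$. This includes the permutations classified in \cite{feng}. It also includes the rule $x_1+x_2+x_3+x_5+x_2x_3+x_4x_5+x_5x_6$, which is quoted there as lying outside that classification. It is the composition of $1+S^2+S^3$ with the function given by $x_1+x_2(1+x_3)$, a conjugate of $\chi$. We close with a conjecture that we have not been able to prove.

\begin{conjecture}
    Let $f$ be a quadratic rule over $\F_2$ such that $\inv(f)$ is infinite. Then its cellular automaton has the form $A_1\circ\chi_v\circ A_2$, where $A_1,A_2$ are affine cellular automata and $\chi_v$ has the rule $x_0+(1+x_v)x_{2v}$ for some nonzero integer $v$.
\end{conjecture}

\end{document}
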